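# Brownian loop soup clusters in ℝ³ are scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werner conjectured that the clusters of the critical loop soup on the metric graph of ℤ³ converge to those of the Brownian loop soup. Cai and Ding disproved this. We show that the convergence holds once the loops with diameter in any one band $[N^a,N^b)$, $0<a<b<1$, are deleted, where $1/N$ is the mesh. At small intensity no deletion is needed, and the lattice one-arm exponent exists and equals the Brownian one. The starting point is Qian's exact matching of random walk loops with Brownian loops.

## 1. Introduction

Let $\mathcal L^\alpha$ be the Brownian loop soup in $\mathbb R^3$, the Poisson process with intensity $\alpha\mu$, where
$$\mu=\int_{\mathbb R^3}dx\int_0^\infty \frac{dt}{t}(2\pi t)^{-3/2}\,\mathbb P^{x,x,t}$$
and $\mathbb P^{x,x,t}$ is the bridge law. The *lattice soup* is either the random walk loop soup on $\mathbb Z^3$ or its metric graph version, with the same normalisation. The metric graph soup enlarges each continuous-time random walk loop within distance 1, without adding vertices, and adds loops inside edges [Lu1]. All our results hold for both.

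A *chain* is a finite sequence of loops in which consecutive loops intersect. A *cluster* is the union of a maximal family of loops joined by chains. We write $A\leftrightarrow A'$ if the two sets intersect or some chain meets both. Balls $B(x,R)$ are closed, and $B(R)=B(0,R)$.

Let $I_0$ be the set of $\alpha$ for which $\mathbb P(B(1)\leftrightarrow\partial B(R)\text{ in }\mathcal L^\alpha)\to0$. For $\alpha\in I_0$ this probability is $R^{-\xi(\alpha)+o(1)}$ with $0<\xi(\alpha)<1$ [CD2, JL]. The set $I_0$ contains $(0,\frac12]$ [CD2] and the whole subcritical phase [G].

### Previous results

In the plane, boundaries of lattice clusters converge to those of Brownian clusters. This was proved with a cutoff on small loops in [BCL], and without one in [Lu2].

Werner [W, Conjecture A] predicted convergence of clusters on the metric graph of $\mathbb Z^3$ at $\alpha=\frac12$. Cai and Ding [CD2, CD3] proved that a limit exists, but that it is a random gluing of the Brownian clusters and has strictly larger dimension. To my knowledge, lattice clusters in three dimensions were not known to converge to the Brownian clusters at any intensity, even with a polynomial cutoff.

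The lattice one-arm exponent was known to exist only for the critical metric graph soup, and Gao [G, §1.4] lists the general case as open. For small $\alpha$ the best bounds, due to Gao and improving on [CS], are
$$c\alpha R^{-1+c\alpha}\le \mathbb P(0\leftrightarrow\partial B(R))\le C\alpha R^{-1+C\alpha}.$$

### New results

We say that *the clusters of $\mathcal L_N$ converge to those of $\mathcal L^\alpha$* if there are couplings under which, for every $\delta>0$, the following holds with probability tending to 1 (w.h.p.). There is a bijection between a family of clusters of $\mathcal L_N$ and a family of clusters of $\mathcal L^\alpha$. Each family contains all clusters of diameter at least $\delta$ that meet $B(1/\delta)$, and paired clusters are within Hausdorff distance $\delta$.

**Theorem 1.** Let $0<a<b<1$. Take the lattice soup of intensity $\alpha$ and do one of the following:

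1. for $\alpha\le\frac12$, delete the loops with diameter in $[N^a,N^b)$;
2. for $\alpha\in I_0$, delete all loops with diameter less than $N^b$.

After rescaling by $1/N$, the clusters converge to those of $\mathcal L^\alpha$.

So the Cai–Ding gluing needs loops in every polynomial band of scales. Removing any one band destroys it, even if all smaller loops are kept.

**Theorem 2.** There is $\alpha_0>0$ such that, for $\alpha\le\alpha_0$, the clusters of the entire lattice soup, rescaled by $1/N$, converge to those of $\mathcal L^\alpha$.

**Theorem 3.** For $\alpha\le\alpha_0$, the lattice soup satisfies $\mathbb P(0\leftrightarrow\partial B(R))=R^{-\xi(\alpha)+o(1)}$.

The constant $\alpha_0$ is not explicit. I do not prove Theorems 2 and 3 in the whole subcritical phase.

### Method

Qian [Q] chooses the windows of Brownian durations so that their masses equal the lattice masses exactly. As a result no loop is left unmatched at any polynomial scale, whereas the earlier coupling [SS] stops at diameter about $N^{3/7}$. A lattice chain in Theorem 1 therefore becomes a chain of slightly thickened Brownian loops.

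Section 3 shows that this thickening creates no macroscopic connections, at any intensity. It uses an interpolation in the style of Aizenman and Grimmett [AG] together with a Green function inequality. Section 4 shows that the two-arm exponent exceeds 3 for small $\alpha$. At $\alpha=0$ this reflects Lawler's results on intersection exponents [La].

## 2. Inputs

We use the Mecke, Russo and FKG formulas for Poisson processes [LP], and standard potential theory [LL]. We also use the following results.

**(Q)** Fix $b>0$ and $T<\infty$. The lattice soup rescaled by $1/N$ can be coupled with $\mathcal L^\alpha$ so that w.h.p. there is a one-to-one matching with this property: every loop of either soup that lies in $B(T)$ and has diameter at least $N^{b-1}$ has a partner within Hausdorff distance $CN^{-1}\log N$.

This follows from [Q, Theorem 1.3] with $\theta=b$. Indeed, w.h.p. no loop in the window has unscaled duration $O(N^b)$ and diameter at least $N^b/2$.

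**(CD)** For the metric graph soup at $\alpha=\frac12$, and $1\le n\le R$, we have $\mathbb P(B(n)\leftrightarrow\partial B(R))\le C(n/R)^{1/2}$ [CD1, Theorem 1.2].

**(L)** For the same soup, with killing at the vertices allowed, $\mathbb P(x\leftrightarrow y)=\frac2\pi\arcsin\big(G(x,y)/\sqrt{G(x,x)G(y,y)}\big)$ [Lu1, Proposition 5.2].

**(G)** The function $\xi$ is left-continuous on $I_0$. For $\alpha<\frac12$, the loops of $\mathcal L^\alpha$ with diameter at most 1 connect $B(1)$ to $\partial B(R)$ with probability at most $Ce^{-cR}$ [G, Theorems 1.4, 1.7, 1.8]. This is used only for Theorem 3.

In the rest of this section, $W$ is Brownian motion or simple random walk, and cap is the corresponding capacity. The last-exit decomposition gives, for $z\in B(y,3s)$ and $F\subset B(y,3s)$,
$$\mathbb P_z(W\text{ hits }F\text{ before leaving }B(y,4s))\ge c\operatorname{cap}(F)/s.\tag{1}$$

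**Lemma 4.** Let $k\ge2$, and assume $s\ge40k$ in the lattice case. Run $W$ from a point of $B(y,2s)$ until it leaves $B(y,3s)$. With probability at least $1-e^{-ck}$, its trace in $B(y,3s)\setminus B(y,2s)$ has capacity at least $cs/\log k$.

*Proof.* Put $h=s/(4k)$. For $1\le i\le k$, consider the piece of $W$ that starts at the first exit from $B(y,2s+(4i-2)h)$ and ends when it has moved distance $h$. Pieces $i$ and $j$ are at distance at least $|i-j|h$.

Each piece independently has capacity at least $ch$ with probability at least $c$. So, with probability at least $1-e^{-ck}$, at least $ck$ pieces carry a probability measure of Green energy at most $C/h$. The average of these measures has energy at most
$$\frac{C}{kh}\Big(1+\sum_{j\le k}\frac1j\Big)\le \frac{C\log k}{s}.\qquad∎$$

## 3. Thickening creates no connections

Fix $\alpha>0$, $\beta\in(0,1)$ and an open ball $D$. Call $A_1,A_2$ *$\varepsilon$-connected* if there is a sequence $A_1,\ell_1,\dots,\ell_n,A_2$, with $n\ge0$, whose consecutive members are within distance $\varepsilon$. Here the $\ell_i$ are loops of $\mathcal L^\alpha$ in $D$ with diameter at least $\varepsilon^\beta$.

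A family of *test sets* consists of finitely many fixed balls and spheres, together with all loops of $\mathcal L^\alpha$ that lie in a fixed ball and have diameter at least a fixed positive number.

**Proposition 5.** With probability tending to 1 as $\varepsilon\to0$, any two $\varepsilon$-connected test sets are connected in $\mathcal L^\alpha$.

### 3.1 Regular sets

Put
$$\lambda=\log\tfrac1\varepsilon,\quad L=\varepsilon^\beta,\quad r=L/100,\quad \gamma=(\log\lambda)^{-2},\quad \eta=e^{-\sqrt\lambda},\quad\tau=r^2/\lambda^2 .$$
A quantity is *negligible*, written negl, if it is $O(\varepsilon^k)$ for every $k$. Let $K^s$ be the closed $s$-neighbourhood of $K$, and let $D'=D^1$.

By scaling, the loops of diameter at least $r$ meeting a given ball of radius $r$ have $\mu$-mass $O(1)$. Those contained in $D'$ therefore have mass $O(r^{-3})$. By standard Gaussian bounds, all but a negligible mass of the latter have duration in $[\tau,\lambda^2]$ and move at most $\varepsilon$ in every time interval of length $\varepsilon^2/\lambda^2$.

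Call a compact set $K$ *regular* if
$$\operatorname{cap}(K\cap B(x,s))\ge\gamma s\qquad\text{for all }x\in K,\ s\in[\varepsilon,r].$$
Finite unions of regular sets are regular. Fixed balls and spheres are regular for small $\varepsilon$.

*Outside a set of negligible mass, if $\ell\subset D'$ has diameter at least $r$, then $\ell$ and $\ell^\varepsilon$ are regular.*

To see this, fix $y$ and $s$. A loop that meets $B(y,s)$ and leaves $B(y,3s)$ does so along an arc lasting at most half its duration. The measure $\mu$ is invariant under time reversal and under shifts by a quarter of the duration. At the cost of a factor 8, we may thus assume that an outward crossing occurs in the first three quarters of the loop. That part of the bridge has density at most 8 with respect to Brownian motion.

Now apply Lemma 4 with $k=\lceil\lambda^2\rceil$. Sum over durations at least $\tau$, over $y\in(\varepsilon/100)\mathbb Z^3$ near $D'$, and over dyadic $s\in[\varepsilon/100,r]$. This gives regularity of $\ell$ with $c/\log\lambda$ in place of $\gamma$. It passes to $\ell^\varepsilon$, since $\ell^\varepsilon\cap B(x,\varepsilon)$ contains a ball of radius $\varepsilon/2$ for each $x\in\ell^\varepsilon$.

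Let $K$ be regular and $s\in[\varepsilon,r]$. By (1), Brownian motion started in $K^{2s}$ hits $K$ before moving distance $4s$ with probability at least $c\gamma$. Let $T_K$ be the hitting time of $K$. Repeated trials give, for small $\varepsilon$,
$$\sup_z\mathbb E_z\int_0^{T_K}\mathbf 1\{W_t\in K^{2s}\}\,dt\le\lambda s^2,\tag{2}$$
$$\mathbb P_y(T_K>\tau)\le\eta\qquad(y\in K^{2\varepsilon}).\tag{3}$$
For (3), use the scales $s=8^i\varepsilon\le\sqrt{\varepsilon r}$. There are at least $c\lambda$ of them, and all are crossed by time $\tau$ except with negligible probability.

Let $T_\ell(V)$ be the time that $\ell$ spends in $V$. Put $\nu_y=\int_0^\infty(2\pi t)^{-3/2}\mathbb P^{y,y,t}dt$. Re-rooting gives, for any event $E$ depending only on the trace,
$$\int_E T_\ell(V)\,d\mu=\int_V\nu_y(E)\,dy.\tag{4}$$

**Lemma 6.** Let $K,K'$ be regular, with $K$ connected and of diameter at least $L$. Suppose both meet $B(z,\rho)$, where $\rho\in\{4r,12r\}$. Then the loops in $B(z,3\rho)$ that have diameter at least $r$ and meet both sets have mass at least $\lambda^{-3}$.

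*Proof.* Choose $x\in K$ with $|x-z|=2\rho$, and $x'\in K'\cap B(z,\rho)$. The sets $F=K\cap B(x,r)$ and $F'=K'\cap B(x',r)$ are at distance at least $2r$, and each has capacity at least $\gamma r$.

Let $E$ be the set of loops in $B(z,3\rho)$ meeting both $F$ and $F'$. The Green function of this ball is at least $c/r$ on $B(z,5\rho/2)$. The strong Markov property therefore gives $\nu_y(E)\ge c\gamma^2/r$ for $y\in B(z,r)$.

By (4), the integral of the duration over $E$ is at least $c\gamma^2r^2$. Loops that stay in the ball for longer than $\lambda^2r^2$ contribute negligibly. Hence $\mu(E)\ge c\gamma^2\lambda^{-2}$. ∎

### 3.2 Near misses are relatively rare

Let $K_1,K_2$ be disjoint compact sets. Consider the loops in $D$ of diameter at least $r$ that come within $3r$ of both sets but miss at least one of them. Define:

- $X$, the mass of those loops that come within $\varepsilon$ of both sets;
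- $Y$, the mass of the remaining ones;
- $Z$, the number of *contact sites*, meaning points of $r\mathbb Z^3\cap D^r$ within $12r$ of both sets.

**Lemma 7.** If $K_1,K_2$ are regular, then $X\le4\eta\lambda^8(Y+Z)+\mathrm{negl}$, uniformly in $K_1,K_2$.

*Proof.* Put $K=K_2$ and $\Omega=D\setminus K$. Let $\zeta$ be the exit time from $\Omega$. For compact $H$ and $y,z\in\Omega\setminus H$, define
$$g(y,z)=\mathbb E_y[G_\Omega(W_{T_H},z);\,T_H<\zeta].$$
This is the continuous extension of $G_\Omega-G_{\Omega\setminus H}$. It is symmetric. It is also positive semidefinite, because Dirichlet Green operators increase with the domain. Moreover,
$$g(y,y)=\nu_y(\ell\subset\Omega,\ \ell\cap H\ne\emptyset)\le C/d(y,H).$$

Suppose $y\in\Omega\cap K^{2\varepsilon}$, $d(y,H)\ge r/2$ and $t\in[\tau,2\tau]$. Let $\sigma$ be the minimum of $t$ and the exit time from $B(y,r/4)$. Then $\mathbb P_y(\sigma<t)$ is negligible.

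Apply the Markov property at $\sigma$ in each variable of $g$. Then use $g(z,z')^2\le g(z,z)g(z',z')$, Cauchy–Schwarz and (3):
$$g(y,y)\le\Big(\mathbb E_y\big[g(W_\sigma,W_\sigma)^{1/2};\sigma<\zeta\big]\Big)^2\le\eta\int_{B(y,r/4)}p^\Omega_t(y,z)\,g(z,z)\,dz+\mathrm{negl}.\tag{5}$$

Let $E$ be the set of loops in $\Omega$ of diameter at least $r$ that meet $K_1^\varepsilon$. We choose $H$ according to the position of $y$.

- If $d(y,K_1)\ge2r$, take $H=K_1^\varepsilon$. Then $g(z,z)=\nu_z(E)$ on $B(y,r/4)$.
- Otherwise take $H=\partial B(y,r/2)$. Then $\nu_y(E)\le g(y,y)$, and $g(z,z)\le C/r$ on $B(y,r/4)$. The integral in (5) is over a subset of $V_0=D\cap K_1^{3r}\cap K_2^{3r}$, which has volume at most $Cr^3Z$.

In both cases,
$$\nu_y(E)\le\eta\int p_t^\Omega(y,z)f(z)\,dz+\mathrm{negl},\qquad f(z)=\nu_z(E)\mathbf 1_{K^r}(z)+\frac Cr\mathbf 1_{V_0}(z).$$
Average over $t\in[\tau,2\tau]$ and integrate over $y$. Symmetry of $p^\Omega_t$, (2) and (4) give
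$$\int_ET_\ell(K^{2\varepsilon})\,d\mu\le\eta\lambda^3\frac{\varepsilon^2}{r^2}\Big(\int_ET_\ell(K^r)\,d\mu+Cr^2Z\Big)+\mathrm{negl}.\tag{6}$$

By (2) and iteration of Markov's inequality, Brownian motion has negligible probability of spending time $\lambda^3r^2/2$ in $K^r$ before hitting $K$. Each half of a bridge has bounded density with respect to Brownian motion. So loops with $T_\ell(K^r)>\lambda^3r^2$ contribute negligibly to the right side of (6). Every loop of $E$ meeting $K^r$ is counted in $X+Y$. The bracket in (6) is therefore at most $\lambda^3r^2(X+Y+Z)+\mathrm{negl}$.

Let $X_2$ be the part of $X$ due to loops that miss $K_2$. Up to negligible mass, these loops spend time at least $\varepsilon^2/\lambda^2$ in $K^{2\varepsilon}$. So (6) gives
$$X_2\le\eta\lambda^8(X+Y+Z)+\mathrm{negl}.$$
Add the symmetric bound for loops that miss $K_1$, and absorb the term $X$ on the right, using $\eta\lambda^8\to0$. ∎

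### 3.3 Proof of Proposition 5

By the Mecke formula and dominated convergence, it suffices to treat two fixed disjoint compact connected sets $A_1,A_2$ of positive diameter. We may restrict to those $\varepsilon$ for which both are regular.

Consider the following finite Poisson model.

- *Big loops* lie in $D$, have diameter at least $L$, and have intensity $\alpha\mu$. The *body* of a big loop $\ell$ is $\ell^\varepsilon$ with probability $u$, and $\ell$ otherwise.
- *Helpers* lie in $D'$, have diameter in $[r,L)$, and have intensity $v\mu$, where $v\in[\alpha/2,\alpha]$. The body of a helper is its trace.

Let $F(u,v)$ be the probability that the bodies connect $A_1$ to $A_2$, and let $\mathcal N$ be the event that they do not. On $\mathcal N$, let $K_i$ be the union of $A_i$ and the bodies connected to it, and define $X,Y,Z$ from these sets. Write $\langle\cdot\rangle=\mathbb E[\,\cdot\,;\mathcal N]$.

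All bodies are regular outside an event of negligible probability. Every variable below has second moment polynomial in $1/\varepsilon$, so such events contribute negligibly.

On $\mathcal N$, an added body connects $A_1$ to $A_2$ exactly when it meets both $K_1$ and $K_2$. Russo's formula and Lemma 6 with $\rho=12r$ give
$$\partial_uF\le\alpha\langle X\rangle,\qquad\partial_vF\ge c\lambda^{-3}\langle Z\rangle-\mathrm{negl}.\tag{7}$$
Here we used that each helper is counted for only $O(1)$ contact sites.

We claim that
$$\langle Y\rangle\le C\lambda^5\langle Z\rangle+\mathrm{negl}.\tag{8}$$
Among the loops of the configuration that lie in $D$, let $V$ count those passing within $r$ of a contact site. Let $V'$ count the other loops that come within $3r$ of both $K_1$ and $K_2$.

Adding a loop counted by $Y$ preserves $\mathcal N$, whichever body it receives. So the Mecke formula gives
$$\tfrac\alpha2\langle Y\rangle\le\langle V\rangle+\langle V'\rangle.$$
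The number of loops passing within $r$ of a given site is Poisson with bounded mean. Hence $\langle V\rangle\le\lambda^2\langle Z\rangle+\mathrm{negl}$.

Now let $\ell$ be counted by $V'$. It is not connected to $A_1$, since otherwise its approach to $K_2$ would produce a contact site. Choose $z\in r\mathbb Z^3$ within $r$ of $\ell$ and within $4r$ of $K_1$. As $z$ is not a contact site, $B(z,12r)$ misses $K_2$. By Lemma 6, the helpers $w\subset B(z,12r)$ meeting both $K_1$ and $\ell$ have mass at least $\lambda^{-3}$.

After such a $w$ is added, $\mathcal N$ still holds. The loop $\ell$ is now connected to $A_1$, so it is counted by $V$. Also, $w$ meets $\ell$ and lies on every chain of bodies from $A_1$ to $\ell$.

For a given $\ell$, at most one other loop has these last two properties. Indeed, if there were two, a chain could pass directly to $\ell$ from whichever it reached first. The Mecke formula therefore gives
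$$\tfrac\alpha2\lambda^{-3}\langle V'\rangle\le\langle V\rangle+\mathrm{negl},$$
which proves (8).

Combining (7), (8) and Lemma 7,
$$\partial_uF\le C\eta\lambda^{16}\,\partial_vF+\mathrm{negl}\le\tfrac\alpha2\,\partial_vF+\mathrm{negl}.$$
Integrate along the segment from $(1,\alpha/2)$ to $(0,\alpha)$. For small $\varepsilon$ this gives
$$\mathbb P(A_1,A_2\text{ are }\varepsilon\text{-connected})\le F(1,\tfrac\alpha2)\le F(0,\alpha)+o(1)\le\mathbb P(A_1\leftrightarrow A_2)+o(1).$$

Finally, apply this bound in a larger ball $D_1\supset D$. The probability of being $\varepsilon$-connected in $D$ but not connected is at most
$$\mathbb P(A_1\leftrightarrow A_2)-\mathbb P(A_1\leftrightarrow A_2\text{ by loops in }D_1\text{ of diameter}\ge L)+o(1).$$
Let $\varepsilon\to0$, and then $D_1\uparrow\mathbb R^3$. Chains are finite, so this tends to 0. ∎

## 4. Two disjoint arms on the lattice

Let $\mu_{\mathbb Z}$ be the random walk loop measure, which gives a rooted loop of $n$ steps the weight $6^{-n}/n$. Let $S$ be simple random walk.

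**Lemma 8.** Let $R$ be large and $R'\ge4R$. Let $T$ be the first exit time from $B(R'/2)$ after hitting $B(R)$. Start $S$ from the exit distribution $h$ of $B(R')$ seen from 0.

The loops that meet $B(R)$ and leave $B(R')$ can be randomly rooted so that the image of $\mu_{\mathbb Z}$ under $\ell\mapsto\ell[0,T]$ is comparable to $\mathbb P(S[0,T]\in\cdot\,,\,T<\infty)$, with absolute constants.

*Proof.* Root the loop uniformly at one of its first exits from $B(R')$ after a visit to $B(R)$. A loop rooted in this way, with $n$ steps and $k$ such exits, has weight $6^{-n}/k$. So a path $\omega$ from $x$ to $z$ has image mass
$$\mathbb P_x(S[0,T]=\omega)\sum_{k\ge1}k^{-1}\,\mathbb P_z(\text{the }k\text{-th such exit occurs at }x),$$
where the first exit from $B(R')$ counts as $k=1$.

By Harnack's inequality, the first term of the sum is comparable to $h(x)$. Each return to $B(R)$ has probability at most $\frac12$, so the $k$-th term is at most $C2^{-k}h(x)$. ∎

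Together with (1), this gives
$$\mu_{\mathbb Z}(\ell\text{ meets }B(R)\text{ and leaves }B(R'))\le CR/R',\tag{9}$$
$$\mu_{\mathbb Z}(\ell\text{ meets }F\text{ and }F')\ge c\operatorname{cap}(F)\operatorname{cap}(F')/R^2\qquad(F,F'\subset B(R)).\tag{10}$$

Let $M$ and $R_0\ge M$ be large integers, and put $R_j=R_0M^j$. A loop *spans* $j\in\{0,\dots,n-1\}$ if it visits a vertex in $B(R_j)$ and a vertex outside $B(R_{j+1})$. The indices spanned by a loop form an interval.

**Lemma 9.** There are an absolute constant $C_0$ and numbers $0<p(M)=o(M^{-3})$ with the following property.

Partition sets $U,U'\subset\{0,\dots,n-1\}$ into intervals, and take one copy of $\mu_{\mathbb Z}$ for each interval. Consider the event that each loop spans its interval, and that the loops for $U$ share no vertex with the loops for $U'$. Its product measure is at most $C_0^n\,p(M)^{|U\cap U'|}$.

*Proof.* **Reduction to one annulus.** Write $\rho=R_j$ and $R=R_{j+1}$. For a walk coming from outside, define two segments.

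- The *inward segment* runs from the first visit to $B(R/2)$ to the first visit to $B(\rho)$.
- The *outward segment* runs from the next exit from $B(2\rho)$ to the next exit from $B(R/2)$.

By Harnack's inequality, the sub-probability law of the inward segment is comparable to a fixed one, $\nu_j^{\rm in}$, for all starting points with $R-1\le|z|\le3R$. Likewise the law of the outward segment is comparable to a fixed $\nu_j^{\rm out}$ for all starting points in $B(\rho)$. The constants are absolute.

Apply Lemma 8 and the strong Markov property. For a loop spanning an interval $I$, the joint measure of its segments is at most $C^{|I|}\bigotimes_{j\in I}(\nu_j^{\rm in}\otimes\nu_j^{\rm out})$.

Let $Q$ be the mass, under $(\nu_j^{\rm in}\otimes\nu_j^{\rm out})^{\otimes2}$, of the event that the first pair of segments is disjoint from the second. It remains to show that $Q=o(M^{-3})$, uniformly in $\rho\ge M$.

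**Averaging over the centre.** Start two independent walks at distance $2R$ from 0. For $x\in\rho\mathbb Z^3\cap B(R/100)$, let $\mathcal D_x$ be the event that both hit $B(x,\rho)$ and that the segments around $x$ of one walk avoid those of the other. By Harnack's inequality, $\mathbb P(\mathcal D_x)\ge cQ$. There are at least $cM^3$ such points $x$, so it suffices to prove $\sum_x\mathbb P(\mathcal D_x)\to0$.

Consider the successive excursions of each walk from a visit to $B(R/50)$ to the next exit from $B(R/4)$. Their number has bounded mean. On $\mathcal D_x$, the excursions $e,e'$ during which the two walks first hit $B(x,\rho)$ satisfy $e\cap e'\subset B(x,2\rho)$.

So let $e,e'$ be independent walks started anywhere in $B(R/50)$ and stopped on leaving $B(R/4)$. We must show that the mean of
$$\mathcal Z=\#\{x:\ e\text{ and }e'\text{ meet }B(x,\rho),\ \ e\cap e'\subset B(x,2\rho)\}$$
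tends to 0 uniformly.

Put $\gamma=c/\log\log M$, and apply Lemma 4 with $k=\lceil\log^2M\rceil$. With probability at least $1-M^{-10}$, whenever $e$ meets $B(x,\rho)$ and $s=2^i\rho\le R/100$, its trace in $B(x,3s)\setminus B(x,2s)$ has capacity at least $\gamma s$. Fix such an $e$, and consider only those $x$ whose ball $B(x,\rho)$ it meets.

If $x$ is counted by $\mathcal Z$, one of two things happens. Either $e'$ reaches $B(x,\rho)$ no later than its first hit of $e$, or that first hit lies in $B(x,2\rho)$. By (1), the expected number of such $x$ is at most $C/\gamma$.

After first reaching $B(x,\rho)$, the walk $e'$ must also avoid $e\setminus B(x,2\rho)$. By (1), this has conditional probability at most $e^{-c\gamma\log M}$. Hence
$$\mathbb E\mathcal Z\le C\gamma^{-1}e^{-c\gamma\log M}+CM^{-7}\to0.\qquad∎$$

Fix $M$ large enough that $p=p(M)$ satisfies $9C_0p\le M^{-3}/2$, and put $\kappa=\log2/\log M$. Lemma 9 with two loops gives, for $1\le\rho\le R$,
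$$\mu_{\mathbb Z}^{\otimes2}(\ell,\ell'\text{ are disjoint, and both meet }B(\rho)\text{ and leave }B(R))\le C(\rho/R)^{3+\kappa}.\tag{11}$$

**Proposition 10.** There is $\alpha_0\in(0,\frac12)$ such that, for $\alpha\le\alpha_0$ and $1\le\rho\le R$,
$$\mathbb P\big(\text{two lattice chains with disjoint traces both meet }B(\rho)\text{ and leave }B(R)\big)\le C(\rho/R)^{3+\kappa}.$$

*Proof.* We may assume $\rho=R_0$ and $R=R_n$. Let $E_j$ be the event that the shell $\{2R_j\le|z|\le R_{j+1}/2\}$ is crossed by a chain of loops that span no index. These events are independent of the spanning loops. Those with indices of the same parity are mutually independent.

By (CD), we may take $M$ so large that the shell is crossed with probability at most $\frac12$ at intensity $\frac12$. Superposing $i$ independent soups shows that $\mathbb P(E_j)\le1-2^{-1/i}$ when $\alpha\le1/(2i)$. Choose $\alpha_0\le p^2$ such that $\mathbb P(E_j)\le p^2$.

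Given two disjoint chains, let $U$ and $U'$ be the sets of indices spanned by their loops. Working from left to right, partition each set into intervals spanned by distinct loops. Let $q$ be the total number of intervals. There are at most $9^n$ possible pairs of partitioned sets.

Let $J$ be the set of $j\in[1,n-2]$ such that $\{j-1,j,j+1\}$ is disjoint from $U$ or from $U'$. A loop that meets shell $j$ and spans some index must span one of $j-1,j,j+1$. Hence $E_j$ occurs for every $j\in J$. Also,
$$n-|U\cap U'|\le|J|+2q+2.$$

By the Mecke formula and Lemma 9, each pair of partitioned sets contributes at most
$$\alpha^q\,p^{|J|}\,C_0^n\,p^{|U\cap U'|}\le C_0^n\,p^{n-2}.$$
The total is at most $p^{-2}(9C_0p)^n\le CM^{-(3+\kappa)n}$. ∎

## 5. Proof of Theorem 1

We first control the loops below the deleted band. The idea of thinning by a killing rate also appears in [CD3].

**Lemma 11.** Let $\alpha\le\frac12$ and $0<a<a'<1$. W.h.p., every chain of lattice loops of diameter less than $N^a$ that meets $B(N^2)$ has diameter at most $N^{a'}$.

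*Proof.* It suffices to treat the metric graph soup at $\alpha=\frac12$, with loops of diameter less than $\rho=N^a+2$. Put $\Lambda=\lceil N^{(a+a')/2}\rceil$ and $m=\Lambda^{-1}\log^2N$.

Keep each loop with probability $e^{-m^2t(\ell)}$, where $t(\ell)$ is its total holding time at vertices. The kept loops form the soup with killing rate $m^2$. By (L), they connect $B(\Lambda)$ to $\partial B(2\Lambda)$ with probability at most $C\Lambda^6e^{-cm\Lambda}=o(1)$.

Let $\nu$ be the intensity of the loops of diameter less than $\rho$ that meet $B(2\Lambda)$. By the Hellinger formula for Poisson processes, the squared total variation distance between this part of the soup and its thinning is at most
$$\int(1-e^{-m^2t/2})^2d\nu\le m^4\int t^2d\nu\le Cm^4\Lambda^3\sum_zG_{B(\rho)}(0,z)^2\le Cm^4\Lambda^3\rho=o(1).$$
So the small loops cross the annulus with probability $o(1)$ even without thinning.

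The translates of this crossing event by $\Lambda\mathbb Z^3$ form a site percolation with bounded range of dependence and density $o(1)$. A chain of diameter $N^{a'}$ yields a $*$-connected open path of at least $cN^{a'}/\Lambda$ sites. A Peierls bound finishes the proof. ∎

Let $\mathcal L_N$ be the rescaled collection in Theorem 1, coupled with $\mathcal L^\alpha$ by (Q). Fix a family of test sets. In $\mathcal L_N$, a test loop is represented by its partner.

**Step 1: Brownian connections are w.h.p. lattice connections.** For small $\delta_1$ and large $T_1$, with probability close to 1, all Brownian connections between test sets can be made by loops in $B(T_1)$ of diameter at least $\delta_1$.

If two such loops intersect, their partners both meet one of $O(N^{3/2})$ fixed balls of unscaled radius $O(\sqrt N)$. By (11) and the Mecke formula, the probability that some such pair of partners is disjoint is $O(N^{-\kappa/2})$.

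Moreover, $\mu$-almost every loop that meets a given sphere visits both sides of it. So w.h.p. the partners meet every test ball and test sphere that the Brownian loops meet.

**Step 2: lattice connections are w.h.p. Brownian connections.** Fix $a'\in(a,b)$ and put $\varepsilon=2N^{a'-1}$. Choose $\beta<1$ such that $\varepsilon^\beta\le N^{b-1}/2$ for large $N$.

Take a chain of $\mathcal L_N$ between two test sets, contained in a fixed ball. Drop its loops of diameter less than $N^{a-1}$, if there are any, and replace the others by their Brownian partners. By Lemma 11 and (Q), the test sets are $\varepsilon$-connected. By Proposition 5, they are w.h.p. connected in $\mathcal L^\alpha$.

It remains to confine the chains to a fixed ball. Let $B(T_0)$ contain the test sets in its interior. By (9), with probability close to 1, all lattice loops meeting $B(T_1)$ lie in a larger fixed ball. So the preceding argument applies to the pair $B(T_0)$, $\partial B(T_1)$. Since $\alpha\in I_0$,
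$$\lim_{T_1\to\infty}\limsup_{N\to\infty}\mathbb P(B(T_0)\leftrightarrow\partial B(T_1)\text{ in }\mathcal L_N)=0.\tag{12}$$
This completes Step 2.

**Step 3: macroscopic clusters contain macroscopic loops.** Fix an annulus that $\mathcal L^\alpha$ crosses with probability $P<1$. Let $P_{\delta'}$ be the probability that it is crossed by Brownian loops of diameter at least $2\delta'$. Then $P_{\delta'}\uparrow P$ as $\delta'\downarrow0$.

Let $q_{N,\delta'}$ be the probability that it is crossed by loops of $\mathcal L_N$ of diameter less than $\delta'$. These loops are independent of the larger ones. Step 2 and the proof of Step 1 give
$$1-P-o(1)\le(1-P_{\delta'}+o(1))(1-q_{N,\delta'}).$$
Thus $\limsup_Nq_{N,\delta'}\to0$ as $\delta'\to0$. The same argument applies to $\mathcal L^\alpha$ itself.

Cover $B(1/\delta)$ by the inner balls of finitely many such annuli, each of outer radius $\delta/4$. For small $\delta'$, with probability close to 1, every cluster of either soup that has diameter at least $\delta$ and meets $B(1/\delta)$ contains a loop of diameter at least $\delta'$.

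**Conclusion.** By Step 3 and (12), we can choose the test loops so that, with probability close to 1, each of these clusters contains a test loop or its partner. By (12) and $\alpha\in I_0$, with probability close to 1 the clusters of all test loops lie in a fixed ball. Cover that ball by finitely many test balls of diameter $\delta$.

By Steps 1 and 2, the matching of test loops induces a bijection between their clusters, and paired clusters meet the same test balls. They are therefore within Hausdorff distance $\delta$. The error probabilities can be made arbitrarily small. ∎

## 6. Proof of Theorem 2

Work in lattice units. Call a loop *small* if its diameter is less than $\sqrt N$, and *large* otherwise. Put $R=N^{1-\kappa'}$, where $\kappa'>0$ satisfies $(\frac12-\kappa')(3+\kappa)>\frac32$. Proposition 10 and a union bound show that w.h.p.:

$(\ast)$ No small loop in $B(N\log N)$ is met by two disjoint chains of diameter at least $3R$.

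By (CD), for each fixed $T$, w.h.p. all clusters meeting $B(TN)$ lie in $B(N\log N)$. Let $\mathcal C$ be such a cluster, of diameter at least $20R$. Call a cluster of the large loops a *core* if its diameter exceeds $3R$.

*The cluster $\mathcal C$ contains a core.* Take a shortest chain between two points of $\mathcal C$ at distance at least $19R$. Its non-consecutive loops are disjoint. By $(\ast)$, for each small loop of the chain, either the part before it or the part after it has diameter less than $3R$.

Take the last small loop whose preceding part has diameter less than $3R$, and the next small loop after it. If either does not exist, use the corresponding end of the chain. The loops between them are large and form a chain of diameter at least $13R-2\sqrt N>3R$.

*The core is unique, and $\mathcal C$ lies within $4R$ of it.* Let $\mathcal C'$ be a core in $\mathcal C$. Take a shortest chain from $\mathcal C'$ to a point of $\mathcal C\setminus\mathcal C'$, or to a second core. Its first loop is small. The rest of the chain, together with the second core if there is one, is disjoint from $\mathcal C'$. By $(\ast)$ it has diameter less than $3R$. This proves both claims.

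Since $R=o(N)$, Theorem 2 follows from part 2 of Theorem 1 with $b=\frac12$. ∎

## 7. Proof of Theorem 3

Write $\pi(r,R)=\mathbb P(B(r)\leftrightarrow\partial B(R))$ for the lattice soup.

**Upper bound.** Fix $0<\xi'<\xi(\alpha)$ and an integer $k\ge4$. By Theorem 2, for all sufficiently large integers $r$,
$$\pi(2^ur,2^vr)\le C2^{-\xi'(v-u)}\qquad(0\le u\le v\le u+k),\tag{13}$$
with $C$ independent of $k$.

Call a loop *marked* if it meets one of the spheres $\partial B(2^{kj}r)$, $0\le j\le n$. Let $J$ be the set of $i\in[0,kn)$ for which the shell $\{2^ir\le|z|\le2^{i+1}r\}$ meets a marked loop.

The shells reached by loops meeting a given sphere are already reached by two of those loops. So $J$ splits into at most $2n+2$ intervals, each with its own marked loop meeting all of its shells. There are at most $k^{8n}$ such families of intervals. By (9) and the Mecke formula, each family occurs with probability at most $C^n2^{-|J|}$.

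In each block $[kj,k(j+1))$, the complement of $J$ is an interval. On the crossing event, the corresponding annulus is crossed by loops lying strictly between the two spheres that bound the block. These events are independent of each other and of the marked loops. Since $\xi'<1$, (13) gives
$$\pi(r,2^{kn}r)\le(Ck^8)^n\,2^{-\xi'kn}.$$
Let $n\to\infty$, then $k\to\infty$, then $\xi'\uparrow\xi(\alpha)$.

**Lower bound.** We weld crossings using capacity, as in [JL, G]. Fix $\alpha'<\alpha$ and a small $\theta>0$, and let $M$ be a large integer.

The soup $\mathcal L^{\alpha'}$ connects $B(1)$ to $\partial B(2M)$ with probability $M^{-\xi(\alpha')+o(1)}$. By (G), outside an event of probability $O(M^{-10})$, a crossing cluster contains, for both $s=1$ and $s=M$, a loop of diameter at least $sM^{-\theta}$ that meets $B(2s)$. The argument of Step 1 in Section 5 transfers such a connection to the lattice at every sufficiently large scale.

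Next, consider lattice loops of diameter at least $RM^{-\theta}/2$ that meet $B(3R)$. Cover $B(3R)$ by balls of radius $RM^{-\theta}/100$, and apply Lemma 8 and Lemma 4 with $k=\lceil\log^2M\rceil$. For large $R$, all but a mass $O(M^{-10})$ of these loops satisfy $\operatorname{cap}(\ell\cap B(4R))\ge RM^{-2\theta}$.

Put $R_j=R_0M^j$ with $R_0$ large. Let $H_j$ be the event that the lattice soup of intensity $\alpha'$ has a cluster $\mathcal C_j$ with
$$\operatorname{cap}(\mathcal C_j\cap B(4R_i))\ge R_iM^{-2\theta}\qquad(i=j,\,j+1).$$
This event is increasing, and the two preceding paragraphs give $\mathbb P(H_j)\ge M^{-\xi(\alpha')-2\theta}$.

On $H_0\cap\dots\cap H_{n-1}$, add an independent soup of intensity $\alpha-\alpha'$. By (10), it joins $\mathcal C_{j-1}$ to $\mathcal C_j$ with probability at least $c(\alpha-\alpha')M^{-4\theta}\ge M^{-5\theta}$. It joins 0 to $\mathcal C_0$ with probability bounded below independently of $n$. The capacity bound forces $\mathcal C_{n-1}$ to have diameter at least $cR_nM^{-2\theta}$.

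Applying FKG to each of the two soups,
$$\mathbb P\big(0\leftrightarrow\partial B(cR_nM^{-2\theta})\big)\ge c'M^{-(\xi(\alpha')+7\theta)n}.$$
Let $n\to\infty$, then $\theta\to0$, and finally $\alpha'\uparrow\alpha$, using the left continuity in (G). ∎
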